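\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\F{{\mathbb F}}
\def\PG{{\rm PG}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\PSp{{\rm PSp}}
\def\w{\omega}

\title{The $m$-ovoids of $\cW(5,2)$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ceria and Pavese showed by computer that, up to complementation, every non-trivial $m$-ovoid of the symplectic polar space $\cW(5,2)$ is a $3$-ovoid, and that there are exactly three $3$-ovoids up to isomorphism. We give a short proof by hand. A $3$-ovoid is recovered from one special point and five of its own points, and there are only three possibilities for the orthogonality graph on these five. We also give short proofs, for every even $q$, of the two constructions of Ceria and Pavese that supply the non-classical examples. In particular, their $(q+1)$-ovoid of $\cW(5,q)$ admitting $\PSL(2,q^2)$ is shown to be a projection of the elliptic quadric $\cQ^-(3,q^2)$, viewed over $\F_q$.
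\end{abstract}

\section{Introduction}

Let $B$ be a non-degenerate alternating form on a vector space $V$ of dimension $2n+2$ over $\F_q$. Its totally isotropic subspaces make up the symplectic polar space $\cW(2n+1,q)$, and the maximal ones are the {\em generators}. All dimensions in this paper are vector dimensions, so points, lines, planes, solids and generators have dimension $1$, $2$, $3$, $4$ and $n+1$. A set of points is an {\em $m$-ovoid} if each generator contains exactly $m$ of them. It is {\em trivial} if it is empty or contains every point. Two $m$-ovoids are {\em isomorphic} if a collineation of the polar space maps one onto the other.

Thas \cite{Thas} excluded $1$-ovoids for $n \ge 2$. The general notion is due to Shult and Thas \cite{ST}, and its basic theory was developed by Bamberg, Kelly, Law and Penttila \cite{BKLP}, who also excluded $2$-ovoids for $n \ge 2$ and $q$ odd. Further restrictions on $m$ appear in \cite{BBIR, DMS}. Recently Zou \cite{Zou} obtained a congruence modulo $4$ for $q$ odd, by studying the sets that meet all generators evenly. Examples come from field reduction \cite{K}, from cyclotomy \cite{FWX} and, when $q$ is even, from quadrics \cite{CP}. The classical example for $q$ even is an elliptic quadric {\em polarizing to} $\cW(2n+1,q)$, that is, one whose polar form is a multiple of $B$.

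Ceria and Pavese \cite{CeP} found two more families for $q$ even. The first consists of elliptic quadrics that are $\frac{q^n-1}{q-1}$-ovoids of $\cW(2n+1,q)$ without polarizing to it. The second consists of $(q+1)$-ovoids of $\cW(5,q)$ made of two orbits of $\PSL(2,q^2)$. They then showed by integer programming that these two families and the classical example give all the non-trivial $m$-ovoids of $\cW(5,2)$, up to complementation. We know of no earlier proof of this classification that avoids a computer.

Here all three results are proved from elementary facts on forms over finite fields. In Subsection~\ref{sub1} the first family is treated by one identity valid on every generator, see Theorem~\ref{first}. In Subsection~\ref{sub2} the second is obtained from $\cQ^-(3,q^2)$ by field reduction and projection from a point, see Theorem~\ref{second}. These operations are standard, cf.\ \cite{BKLP, K, ST}. What we add is that they yield the set of \cite{CeP}, so that the analysis of orbits on lines and planes carried out there is not needed. Section~\ref{iso} tells the examples apart by counting lines, as in \cite{CeP}. Section~\ref{class} contains the classification, see Theorem~\ref{main}. It is guided by the fact that a $3$-ovoid defines a bent function. The bound on the degree in Lemma~\ref{cubic} and the use of Parseval's identity in Lemma~\ref{five} are familiar from the theory of these functions, begun by Rothaus \cite{R}, but no result of that theory is assumed.

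\section{The two constructions}

From now on $q$ is even. Thus every element of $\F_q$ has a unique square root. Recall also that a quadratic form is additive on any subspace on which its polar form vanishes.

\subsection{Elliptic quadrics as $\frac{q^n-1}{q-1}$-ovoids of $\cW(2n+1,q)$}\label{sub1}

Let $n \ge 2$ and let $X^2+X+\delta$ be irreducible over $\F_q$. As in \cite{CeP}, for $\mu \in \F_q$ let $\cQ_\mu$ be the quadric defined by
\[
Q_\mu = X_1^2+X_1X_{2n+2}+\delta X_{2n+2}^2+\sum_{i=2}^{n+1}X_iX_{2n+3-i}+\mu\left(X_{2n}^2+X_{2n}X_{2n+1}+\delta X_{2n+1}^2\right).
\]
The form $Q_0$ is elliptic, and we define $\cW(2n+1,q)$ by its polar form $B$. The substitution $X_2 \mapsto X_2+\mu(X_{2n}+\delta X_{2n+1})$, $X_3 \mapsto X_3+\mu X_{2n}$ turns $Q_0$ into $Q_\mu$, so $\cQ_\mu$ is elliptic too. Its polar form is
\begin{equation}\label{polar}
B(u,v)+\mu(u_{2n}v_{2n+1}+u_{2n+1}v_{2n}),
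\end{equation}
so it polarizes to $\cW(2n+1,q)$ only for $\mu=0$. Let $L$ be the line spanned by the second and third basis vectors. Then $Q_0$ vanishes on $L$, and $L^\perp$ has equations $X_{2n}=X_{2n+1}=0$.

\begin{theorem}\label{first}
For every $\mu \in \F_q$, the quadric $\cQ_\mu$ is a $\frac{q^n-1}{q-1}$-ovoid of $\cW(2n+1,q)$.
\end{theorem}
\begin{proof}
Let $g$ be a generator. Since $g \cap L^\perp=(g+L)^\perp$ has dimension $n-1+\dim(g \cap L)$, the totally isotropic subspace $(g \cap L^\perp)+L$ has dimension $n+1$. On this subspace $Q_0$ is additive and, being elliptic, not identically zero. Hence $Q_0(v) \ne 0$ for some $v \in g \cap L^\perp$. For $u \in g$ and $c \in \F_q$ we have
\[
Q_\mu(u+cv)=Q_\mu(u)+c^2Q_0(v).
\]
So $Q_\mu$ has exactly one zero in each of the $q^n$ cosets of $\F_q v$ in $g$. These zeros give $\frac{q^n-1}{q-1}$ points.
\end{proof}

\subsection{$(q+1)$-ovoids of $\cW(5,q)$ from $\cQ^-(3,q^2)$}\label{sub2}

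Write $T(a)=a+a^q$ for $a \in \F_{q^2}$, so that $T$ has kernel $\F_q$. Choose $\w,\gamma \in \F_{q^2}$ with $T(\w)=1$ and $X^2+X+\gamma$ irreducible over $\F_{q^2}$. On $\F_{q^2}^4$ consider the elliptic form
\[
K(x,y,z,t)=(xy+z^2+zt+\gamma t^2)/\w,
\]
with polar form $\beta$. Then $T \circ \beta$ is a non-degenerate alternating form over $\F_q$. With respect to it, the vectors orthogonal to $p=(0,0,\w,0)$ form the $\F_q$-space $U=\{(x,y,z,t) \colon t \in \F_q\}$. Hence $T \circ \beta$ defines a $\cW(5,q)$ on $U/\F_q p$. Let $\cO$ be the set of points spanned by the images of the non-zero vectors $v \in U$ with $K(v)=0$.

\begin{theorem}\label{second}
Every generator of $\cW(5,q)$ contains exactly $q+1$ points of $\cO$.
\end{theorem}
\begin{proof}
Since $K(p)=\w$, we have $T(K(v+cp))=T(K(v))+c^2$ for $v \in U$ and $c \in \F_q$. So each vector of $U/\F_q p$ has a unique lift $v$ with $K(v) \in \F_q$. In particular, distinct zeros of $K$ have distinct images. The zeros with $t=0$ give $\frac{q^4-1}{q-1}$ points, and those with $t=1$ give the other $q^2(q^2-1)$. Thus $|\cO|=(q+1)(q^3+1)$. A generator contains a fraction $1/(q^3+1)$ of all points, and every point is on equally many generators. So on average a generator contains $q+1$ points of $\cO$, and it is enough to show that none contains more.

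Let $g$ be a generator. The form $T \circ K$ is additive on the preimage of $g$ in $U$, so the above lifts of the vectors of $g$ form a $3$-dimensional $\F_q$-space $g_0$. On $g_0$ the map $K$ is a quadratic form over $\F_q$, and its singular points correspond to the points of $g \cap \cO$.

If $K$ vanishes on a $2$-dimensional $\F_q$-space, then it vanishes on its $\F_{q^2}$-span. As $\cQ^-(3,q^2)$ contains no line, the space is of the form $\F_{q^2}v$. Two distinct spaces of this form meet trivially, so $g_0$ contains at most one of them. Therefore $g \cap \cO$ is a point, a line or a non-degenerate conic, and has at most $q+1$ points.
\end{proof}

The rest of this subsection identifies $\cO$ with the set of \cite{CeP}, and is not used later.

\begin{prop}
The set $\cO$ is the union of two orbits of a subgroup of $\PSp(6,q)$ isomorphic to $\PSL(2,q^2)$.
\end{prop}
\begin{proof}
Let $\theta,\bar\theta \in \F_{q^4}$ be the roots of $X^2+X+\gamma$. Identify $(x,y,z,t)$ with the Hermitian matrix
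\[
H=\begin{pmatrix} x & z+t\theta \\ z+t\bar\theta & y \end{pmatrix}, \qquad \mbox{and put} \qquad J=\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\]
Then $\det H=\w K$, $H+H^\top=tJ$ and $p=\w J$. Since $AJA^\top=(\det A)J$, the action $H \mapsto AHA^\top$ of $\SL(2,q^2)=\PSL(2,q^2)$ preserves $K$, $t$ and $p$. So this group acts on $\cW(5,q)$ and preserves $\cO$.

The singular matrices $H \ne 0$ with $t=0$ are the $hh^\top$ with $h \in \F_{q^2}^2 \setminus \{0\}$, and they form one orbit. Any singular $H$ equals $h\bar h^\top$ for some $h \in \F_{q^4}^2$. Write $h=Ah_0$, with $h_0=(1,\theta)^\top$ and $A$ a matrix over $\F_{q^2}$. Then $H=A(h_0\bar h_0^\top)A^\top$ has $t=\det A$, so the singular matrices with $t=1$ also form one orbit. The action on points is faithful because the group is simple.
\end{proof}

\begin{remark}
The model of $\cW(5,q)$ in \cite{CeP} consists of the vectors $(X_1,X_1^q,X_3,X_5^q,X_5,X_6)$ with $X_1,X_5 \in \F_{q^2}$ and $X_3,X_6 \in \F_q$, equipped with the form
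\[
T(\w X_1Y_5+\w X_5Y_1)+\big(X_3+T(\w^qX_1)\big)Y_6+X_6\big(Y_3+T(\w^qY_1)\big).
\]
The $\F_q$-linear map on $U$ given by
\[
X_1=\frac{x}{\w}, \qquad X_3=T\left(\frac{z}{\w}\right)+\frac{T(\w^{2q}\gamma)+1}{\w^{q+1}}\,t, \qquad X_5=\frac{y+\w^q t}{\w}, \qquad X_6=t
\]
has kernel $\F_q p$ and pulls this form back to $T\big((xy'+x'y+zt'+z't)/\w\big)=T \circ \beta$. It sends the zeros of $K$ with $t=0$ onto the parabolic quadric $X_6=0$, $X_3^2=T(X_1X_5)$, called $\cQ$ in \cite{CeP}. It sends the zero with $t=1$, $x=a^2 \ne 0$, $z=ab$ to the point called $P_{a,b}$ there. Hence $\cO$ is exactly the set $\cQ \cup S_\gamma^G$ of \cite[Subsection 2.2]{CeP}.
\end{remark}

\section{Distinguishing the examples}\label{iso}

\begin{prop}\label{lines}
Let $n=2$ and $\mu \ne 0$. The numbers of totally isotropic lines contained in $\cQ_0$, $\cQ_\mu$ and $\cO$ are $(q^2+1)(q^3+1)$, $q^2(q+1)+1$ and $q^2+1$, respectively. Hence no two of these $(q+1)$-ovoids are isomorphic.
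\end{prop}
\begin{proof}
An elliptic quadric of $\PG(5,q)$ has $(q^2+1)(q^3+1)$ lines, with $q^2+1$ through each of its points. Those of $\cQ_0$ are all totally isotropic. By \eqref{polar}, a line of $\cQ_\mu$ is totally isotropic for $B$ if and only if it meets $L^\perp$. Since $L^\perp \cap \cQ_\mu=L$, there are $1+(q+1)q^2$ such lines.

A totally isotropic line lies in a generator. So, by the proof of Theorem~\ref{second}, those contained in $\cO$ correspond to the spaces $\F_{q^2}v \subset U$ with $v \ne 0$ and $K(v)=0$. These are the $q^2+1$ points of the conic $t=0$, $z^2=xy$ over $\F_{q^2}$.
\end{proof}

\section{The classification in $\cW(5,2)$}\label{class}

Let $V=\F_2^6$, with coordinates $x_1,x_2,x_3,y_1,y_2,y_3$, and let $B$ be the polar form of $Q=x_1y_1+x_2y_2+x_3y_3$. We identify points with non-zero vectors. The complement of an $m$-ovoid is a $(7-m)$-ovoid. We need two standard facts about a function $h \colon \F_2^d \to \F_2$.

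\begin{itemize}
\item[(A)] The function $h$ is uniquely a sum of square-free monomials. The coefficient of a monomial is the sum of $h$ over the subspace on which all the variables not in that monomial vanish.
\item[(B)] If $\deg h \le 2$ and the alternating form $h(u+v)+h(u)+h(v)+h(0)$ has a radical of dimension $\rho$, then $\big(\sum_v(-1)^{h(v)}\big)^2$ is $0$ or $2^{d+\rho}$.
\end{itemize}
For (A), note that every other monomial sums to zero over that subspace. For (B), the square is $\sum_u\sum_v(-1)^{h(u+v)+h(v)}$. This is $2^d$ times the sum of $(-1)^{h(u)+h(0)}$ over the radical, where $h+h(0)$ is linear.

The first lemma is well known, cf.\ \cite{BKLP}.

\begin{lemma}\label{count}
If $\cX$ is an $m$-ovoid of $\cW(5,2)$ and $S$ is a subspace of dimension $k$, then
\[
|\cX \cap S^\perp|=m+2^{3-k}\big(m-|\cX \cap S|\big).
\]
\end{lemma}
\begin{proof}
Let $f$ be the characteristic function of $\cX$. There are $135$ generators, $15$ through a point and $3$ through a totally isotropic line. Counting incidences of $\cX$ with all generators gives $|\cX|=9m$. Counting those with the generators through a point $u$ gives $15m=3|\cX \cap u^\perp|+12f(u)$. Hence $\sum_{v \in \cX}(-1)^{B(u,v)}$ equals $m-8f(u)$ for $u \ne 0$, and $9m$ for $u=0$. Summing over $u \in S$ yields $2^k|\cX \cap S^\perp|=2^km+8m-8|\cX \cap S|$.
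\end{proof}

\begin{lemma}\label{cubic}
If $m$ is even, then the characteristic function $f \colon V \to \F_2$ of an $m$-ovoid $\cX$ can be written as $f=\ell Q+R$, where $\ell$ is a linear form, possibly zero, and $\deg R \le 2$.
\end{lemma}
\begin{proof}
We read off the coefficients of $f$ from (A). By Lemma~\ref{count} with $k \le 2$, every subspace of dimension at least $4$ meets $\cX$ evenly, so $\deg f \le 3$. A cubic monomial with three different indices corresponds to a generator, so its coefficient is $0$.

The other cubic monomials come in six pairs $zx_iy_i$, $zx_jy_j$, one for each variable $z$, where $i,j$ are the two indices other than that of $z$. The two planes corresponding to a pair are polar to each other. By Lemma~\ref{count} with $k=3$, the two monomials therefore have the same coefficient $c_z$. Their sum is the cubic part of $zQ$, so we can take $\ell=\sum_z c_z z$.
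\end{proof}

\begin{prop}\label{values}
If $\cW(5,2)$ has a non-trivial $m$-ovoid, then $m \in \{3,4\}$.
\end{prop}
\begin{proof}
Passing to the complement if necessary, assume that $m$ is even. In the notation of Lemma~\ref{cubic}, choose a hyperplane $\Pi$ on which $\ell$ vanishes. Then $f$ has degree at most $2$ on $\Pi$. By (B), with $d=5$ and hence $\rho$ odd, $32-2|\cX \cap \Pi|$ is divisible by $8$. But $|\cX \cap \Pi|$ is $5m$ or $5m-4$ by Lemma~\ref{count}. So $4$ divides $m$, and $m=4$.
\end{proof}

From now on $\cX$ is a $3$-ovoid, $f=\ell Q+R$ is the characteristic function of the complementary $4$-ovoid, and $F=(-1)^f$. Thus $F$ is $1$ on the $28$ vectors of $\cX \cup \{0\}$ and $-1$ elsewhere, and its sum over a subspace $S$ is $2+2|\cX \cap S|-|S|$. For a vector $v$ and a line $r$, Lemma~\ref{count} gives
\begin{equation}\label{sums}
\sum_{w \in v^\perp}F(w)=\begin{cases} -8 & \mbox{if } F(v)=1, \\ 0 & \mbox{if } F(v)=-1, \end{cases} \qquad\qquad \sum_{w \in r^\perp}F(w)=4-4|\cX \cap r|.
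\end{equation}

\begin{lemma}\label{nucleus}
There is a point $N$ such that $F(v+N)=-F(v)$ for all $v \in N^\perp$.
\end{lemma}
\begin{proof}
Put $C(u)=\sum_{v \in u^\perp}F(v)F(u+v)$. By \eqref{sums},
\[
\sum_{u \in V}C(u)=\sum_{v \in V}F(v)\sum_{w \in v^\perp}F(w)=-8 \cdot 28.
\]
As $C(0)=64$, the terms with $u \ne 0$ add up to $-288$.

Let $u \ne 0$. For $v \in u^\perp$ we have $Q(u+v)=Q(u)+Q(v)$, and so
\begin{equation}\label{der}
f(v)+f(u+v)=\ell(u)Q(v)+(\mbox{an affine function of } v).
\end{equation}
The radical of $B$ on $u^\perp$ has dimension $1$. So if $\ell(u)=1$, then $C(u) \ge -8$ by (B). There are at most $32$ such $u$, and together they contribute at least $-256$. Hence $C(N)<0$ for some point $N$ with $\ell(N)=0$. For $u=N$ the function \eqref{der} is affine on $N^\perp$ and takes the value $1$ more often than $0$. It is therefore identically $1$.
\end{proof}

Fix such a point $N$. Taking $v=0$ shows that $N \notin \cX$. The $16$ lines $r$ through $N$ and not in $N^\perp$ are non-degenerate, and their polars $r^\perp$ are the $16$ solids of $N^\perp$ not containing $N$.

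\begin{lemma}\label{five}
Let $\Gamma$ be a solid of $N^\perp$ not containing $N$.
\begin{itemize}
\item[(i)] The set $\cX$ is determined by $N$, $\Gamma$ and $\cX \cap \Gamma$.
\item[(ii)] One can choose $\Gamma$ so that $\cX \cap \Gamma$ consists of five points, and every non-zero linear form on $\Gamma$ takes the value $1$ on exactly two or four of them.
\end{itemize}
\end{lemma}
\begin{proof}
The $16$ solids are the sets $\{w+\lambda(w)N \colon w \in \Gamma\}$, where $\lambda$ runs over the linear forms on $\Gamma$. By Lemma~\ref{nucleus}, the sum of $F$ over such a solid is
\[
s_\lambda=\sum_{w \in \Gamma}(-1)^{\lambda(w)}F(w).
\]
Since $N \notin \cX$, \eqref{sums} gives $|s_\lambda| \le 4$. Parseval's identity gives $\sum_\lambda s_\lambda^2=16^2$. Hence $s_\lambda=\pm4$ for every $\lambda$. By \eqref{sums} again, each of the $16$ lines $r$ has either none or both of its points other than $N$ in $\cX$.

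(i) Lemma~\ref{nucleus} determines $F$ on $N^\perp=\Gamma \cup (\Gamma+N)$. A point $v \notin N^\perp$ lies in $\cX$ if and only if $F$ has sum $-4$ on the solid $\langle N,v \rangle^\perp$ of $N^\perp$.

(ii) We have $|\cX|=27$ and $|\cX \cap N^\perp|=15$, so one of the lines $r$ meets $\cX$. Take $\Gamma=r^\perp$. Then $s_0=-4$, that is, $|\cX \cap \Gamma|=5$. If $\lambda \ne 0$ takes the value $1$ on $j$ of these five points, then
\[
\pm4=s_\lambda=\sum_{w \in \Gamma}(-1)^{\lambda(w)}\big(F(w)+1\big)=2(6-2j),
\]
so $j \in \{2,4\}$.
\end{proof}

\begin{theorem}\label{main}
The non-trivial $m$-ovoids of $\cW(5,2)$ are the $3$-ovoids and their complements. Up to isomorphism there are exactly three $3$-ovoids, namely $\cQ_0$, $\cQ_1$ and $\cO$.
\end{theorem}
\begin{proof}
The first claim is Proposition~\ref{values}. By Theorems~\ref{first} and~\ref{second} and Proposition~\ref{lines}, the three listed sets are pairwise non-isomorphic $3$-ovoids. It remains to show that there are at most three isomorphism classes.

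Given a $3$-ovoid $\cX$, choose $N$ and $\Gamma$ as in Lemma~\ref{five}(ii), and let $\cX \cap \Gamma=\{e_1,\dots,e_5\}$. No non-zero linear form on $\Gamma$ vanishes on all the $e_i$, and every linear form vanishes on their sum. So the $e_i$ span $\Gamma$, and $e_1+\dots+e_5=0$ is their only non-trivial linear relation.

Join two distinct $e_i$ when they are orthogonal. Since $\Gamma$ is non-degenerate, $B(e_i,\cdot)$ is a non-zero form on $\Gamma$, so each vertex has degree $0$ or $2$. There is no triangle, because its vertices would span a totally isotropic plane of $\Gamma$. Hence the graph is
\begin{center}
edgeless, \quad a $4$-cycle with an isolated vertex, \quad or a $5$-cycle.
\end{center}

Suppose that a second $3$-ovoid $\cX'$, with data $N'$, $\Gamma'$, $e_i'$, gives the same graph, and number its points so that $e_i \mapsto e_i'$ is an isomorphism of graphs. This map respects the linear relation and the values of $B$, so it extends to an isometry $\Gamma \to \Gamma'$. Any linear bijection between the non-degenerate lines $\Gamma^\perp$ and $\Gamma'^\perp$ is an isometry, and we choose one sending $N$ to $N'$. Together they give an isometry of $V=\Gamma \oplus \Gamma^\perp$, which maps $\cX$ to $\cX'$ by Lemma~\ref{five}(i).
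\end{proof}

\begin{thebibliography}{99}

\bibitem{BBIR} J. Bamberg, A. Bishnoi, F. Ihringer, A. Ravi, New bounds and constructions for large partial $m$-ovoids and related structures, arXiv:2406.03043.

\bibitem{BKLP} J. Bamberg, S. Kelly, M. Law, T. Penttila, Tight sets and $m$-ovoids of finite polar spaces, {\em J. Combin. Theory Ser. A} 114 (2007), 1293--1314.

\bibitem{CeP} M. Ceria, F. Pavese, The $m$-ovoids of $\cW(5,2)$ and their generalizations, {\em Finite Fields Appl.} 84 (2022), 102098. Notation and numbering are quoted from arXiv:2207.01128.

\bibitem{CP} A. Cossidente, F. Pavese, Intriguing sets of $\cW(5,q)$, $q$ even, {\em J. Combin. Theory Ser. A} 127 (2014), 303--313.

\bibitem{DMS} J. De Beule, J. Mannaert, V. Smaldore, Some non-existence results on $m$-ovoids in classical polar spaces, {\em European J. Combin.} 118 (2024), 103943.

\bibitem{FWX} T. Feng, Y. Wang, Q. Xiang, On $m$-ovoids of symplectic polar spaces, {\em J. Combin. Theory Ser. A} 175 (2020), 105279.

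\bibitem{K} S. Kelly, Constructions of intriguing sets of polar spaces from field reduction and derivation, {\em Des. Codes Cryptogr.} 43 (2007), 1--8.

\bibitem{R} O. S. Rothaus, On ``bent'' functions, {\em J. Combin. Theory Ser. A} 20 (1976), 300--305.

\bibitem{ST} E. E. Shult, J. A. Thas, $m$-systems of polar spaces, {\em J. Combin. Theory Ser. A} 68 (1994), 184--204.

\bibitem{Thas} J. A. Thas, Ovoids and spreads of finite classical polar spaces, {\em Geom. Dedicata} 10 (1981), 135--143.

\bibitem{Zou} H. Zou, Parameters of $m$-ovoids of symplectic polar spaces, arXiv:2612.46975.

\end{thebibliography}

\end{document}
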